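# The Universal Integrable Action and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha and Olshanetsky proposed that integrable models are reductions of one universal action, built from two Wess–Zumino–Witten–Novikov terms and a Polyakov–Wiegmann interaction. We determine how far this holds for Lax pairs with simple poles on the sphere, fixed or moving. The action has a version $L_\omega$ for every rational differential $\omega$ preserved by the motion of the spectral parameter. We prove the converse: every effective action of such a model, of any order and with any finite number of potentials, has the symplectic operator of some $L_\omega$. So a model has an effective action exactly when an invariant differential exists. As an application we give an explicit equation that has a Lax pair but is not Bäcklund equivalent to any Euler–Lagrange system.

## 1 Introduction

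Variational principles for zero curvature equations go back to Zakharov and Mikhailov [1]. Guha and Olshanetsky [2] studied a sum of two Wess–Zumino–Witten–Novikov (WZWN) actions and a Polyakov–Wiegmann term, integrated over a contour in the spectral plane. They claimed that it yields all known integrable models, and supported the claim by examples.

Actions of this kind are now derived from four-dimensional Chern–Simons theory, whose input is a meromorphic differential $\omega$ [3, 4, 5]. A similar differential enters the symplectic form of Krichever and Phong [6]. Cole and Weck [7] and Komatsu, Sakamoto, Wallberg and Yamazaki [8] let $\omega$ depend on space-time. They thereby reach models with a variable spectral parameter, in the sense of Burtsev, Zakharov and Mikhailov [9].

These works start from $\omega$ and produce a model. Universality is the opposite question: given a model, must its actions arise in this way? We answer it for Lax pairs with simple fixed or moving poles and any simple Lie algebra.

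Our main result, Theorem 3.7, says that the symplectic operator of any action is multiplication by an invariant rational differential. Nothing is assumed about the form or order of the Lagrangian, and finitely many nonlocal fields are allowed. Thus the universal action accounts for all the models in this class that have an effective action, and for all their effective actions. Proposition 4.1 shows that some of these models have none.

To our knowledge both statements are new, the first even for fixed poles. The action of Section 3.2 is an adaptation of [3, 4, 7, 8]. We compare actions through their presymplectic currents, as is usual in the inverse problem of the calculus of variations [10, 11]. We do not treat multiple or coinciding poles, nilpotent orbits, or spectral curves of higher genus.

Section 2 defines the models and the notion of an action. Section 3 constructs $L_\omega$ and proves the theorem. Examples follow in Section 4, and the Appendix proves a standard homological lemma.

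## 2 Preliminaries

We work holomorphically on a domain $X$ with coordinates $x^\pm$, and shrink $X$ when necessary. Let $\mathfrak g$ be a complex simple Lie algebra with Killing form $\langle\,,\rangle$ and connected matrix group $G$.

### 2.1 Fixed and moving poles

A *background* is a pair of commuting vector fields
$$\partial_\pm+u_\pm\partial_\lambda,\qquad u_\pm=\sum_{i\in I_\pm}\frac{c_i}{\lambda-p_i}.$$
Here $c_i,p_i$ are functions on $X$, the $p_i$ are distinct, and $I_+,I_-$ are finite, disjoint and nonempty. A *leaf* is a solution $\lambda=z(x)$ of $\partial_\pm z=u_\pm(z)$, or $\lambda=\infty$.

We say that $p_i$ has *type* $\epsilon$ if $i\in I_\epsilon$. Each pole is either *moving*, with $c_i\ne0$, or *fixed*, with $c_i\equiv0$ and $p_i$ a leaf. We write $D_\pm$ for the total derivatives, including the terms $u_\pm\partial_\lambda$. On differentials they act as Lie derivatives.

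At a leaf we choose a local coordinate $t$ with $D_\pm t=0$, and put $\varpi=dt$, $\tau=t$. At a moving pole of type $\epsilon$ there is a local coordinate with
$$D_\epsilon t=1/t,\qquad D_{-\epsilon}t=0,$$
and we put $\varpi=t\,dt$, $\tau=t^2$.

To find this coordinate, note that commutativity makes $D_{-\epsilon}$ tangent to $\lambda=p_i$. Choose a coordinate $\zeta$ vanishing there and killed by $D_{-\epsilon}$. Then $D_\epsilon=\partial_\epsilon+b(x^\epsilon,\zeta)\partial_\zeta$, where $b$ has a simple pole. It has a first integral $w$ equal to $x^\epsilon$ at $\zeta=0$, and $x^\epsilon-w$ vanishes to order exactly two. Set $t^2/2=x^\epsilon-w$. In both cases $D_\pm\varpi=0$.

**Definition 2.1.** *A differential $\omega=f\,d\lambda$, rational in $\lambda$, is invariant if $\partial_\pm f+\partial_\lambda(u_\pm f)=0$.*

A nonzero invariant differential has a simple zero at every moving pole. Indeed, a leading term $t^n$ of $\omega/\varpi$ with $n\ne0$ would give an uncancelled term in $D_\epsilon(\omega/\varpi)$. Its other zeros and poles are leaves.

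**Definition 2.2.** *Choose a nonzero semisimple $\Lambda_i\in\mathfrak g$ for each fixed pole. The model is the equation*
$$F:=D_+U_--D_-U_++[U_+,U_-]=0,\qquad U_\pm=\sum_{i\in I_\pm}\frac{A_i}{\lambda-p_i}.\tag{1}$$
*At a moving pole $A_i\in\mathfrak g$ is arbitrary. At a fixed pole the polar part is conjugate to $\Lambda_i/t$.*

For $u_\pm=0$ these are the systems of [1, 2] with semisimple residues, in the gauge $U_\pm(\infty)=0$.

The function $F$ has simple poles at the $p_i$ and vanishes at infinity. For $i\in I_\epsilon$, its residue expresses $D_{-\epsilon}A_i$ through the fields. Hence $x^\pm$ and the $D_\epsilon^kA_i$ are free coordinates on the prolonged equation $\mathcal E$. At a fixed pole we use local coordinates on the orbit. We put $\nabla_\pm=D_\pm+\operatorname{ad}U_\pm$ and $U=U_+dx^++U_-dx^-$.

### 2.2 Actions and symplectic operators

A *finite covering* $\tilde{\mathcal E}$ adds finitely many variables $\sigma$, with compatible equations expressing $D_\pm\sigma$ through $\sigma$ and finitely many coordinates of $\mathcal E$ [11]. Potentials and the auxiliary fields of Bäcklund transformations are examples.

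Let $K$ be the field of meromorphic germs at a point of $\tilde{\mathcal E}$, each depending on finitely many coordinates. Put $\mathcal D=K[D_+,D_-]$. The variations $\delta D^k_\epsilon A_i$ span a $\mathcal D$-module $M$. Together with the $\delta\sigma$ they span a module $\tilde M$, in which $M$ has finite codimension over $K$.

For a finitely generated module $P$, let $P^\dagger$ be $\operatorname{Ext}^1_{\mathcal D}(P,\mathcal D)$, made a left module by taking adjoints. If $P=\operatorname{coker}\ell$ for an injective square operator $\ell$, then $P^\dagger=\operatorname{coker}\ell^*$. So $M^\dagger$ is the module of the adjoint linearised equation.

**Lemma 2.3.** *(a) Let $N$ be any $\mathcal D$-module. A closed one-form $\theta$ on $X$ with coefficients in $P\otimes_K N$ defines a homomorphism $R_\theta:P^\dagger\to N$. It is natural in $P$ and $N$, and vanishes for exact $\theta$. If $P$ has relations $\ell_k$, and off shell $d\theta=\sum\ell_k\otimes\chi_k\,dx^+\wedge dx^-$, then $R_\theta$ is induced by sending the $k$-th generator of $\operatorname{coker}\ell^*$ to $\chi_k$.*

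*(b) If $P\subset P'$ has finite codimension, then $P'^\dagger\to P^\dagger$ is injective, with image of finite codimension.*

**Definition 2.4.** *An action of the model consists of:*

- *a finite covering $\tilde{\mathcal E}$;*
- *a Lagrangian two-form $L$ of finite order in finitely many fields;*
- *a substitution of functions on $\tilde{\mathcal E}$ for these fields that solves the Euler–Lagrange equations.*

*Write $\delta L=(\text{Euler–Lagrange terms})+d\Theta$. The current $\Omega=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)$ is closed on $\tilde{\mathcal E}$. The symplectic operator of the action is $R_\Omega:\tilde M^\dagger\to\tilde M$. The action is effective if $R_\Omega$ has infinite-dimensional image.*

This definition includes reductions of larger Lagrangian systems. Effectiveness excludes devices such as $\int\langle\chi,F\rangle$ with $\chi=0$, which exist for every equation and have $R_\Omega=0$.

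We call the model *Bäcklund equivalent* to an Euler–Lagrange system if the two have a common finite covering. That system is assumed regular, so that its module of variations is the cokernel of its linearisation.

**Lemma 2.5.** *A Bäcklund equivalence with an Euler–Lagrange system gives an effective action.*

**Proof.** The module $M_L=\operatorname{coker}\ell_L$ of that system has finite codimension in $\tilde M$. It has rank zero over $\mathcal D$, so the square operator $\ell_L$ is injective. Since $\ell_L$ is self-adjoint, $M_L^\dagger=M_L$. By Green's formula, $\Omega$ induces plus or minus the identity on this module.

By Lemma 2.3, $R_\Omega$ is the composite of the injections $\tilde M^\dagger\to M_L^\dagger=M_L\to\tilde M$. Its source has finite codimension in $M^\dagger$ and so is infinite-dimensional. ∎

## 3 The Universal Integrable Model

### 3.1 Wave functions and the linearised equation

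Let $\hat{\mathcal E}=X\times\prod_iG[[t]]$, with one formal wave function $\Psi_i$ at each pole. Put $\Lambda_{i,\epsilon}=\Lambda_i$ if $p_i$ is fixed of type $\epsilon$, and $\Lambda_{i,\epsilon}=0$ otherwise. Consider
$$(D_\pm+U_\pm)\Psi_i=\Psi_i\Lambda_{i,\pm}/t.\tag{2}$$

The polar part of (2) determines $A_i$. It says that the polar part of $U_\epsilon$ is $-\Psi_i'(0)\Psi_i(0)^{-1}/t$ at a moving pole, and $\Psi_i(0)\Lambda_i\Psi_i(0)^{-1}/t$ at a fixed one.

The rest of (2) defines $D_\pm$ on the Taylor coefficients of $\Psi_i$. Since $[D_+,D_-]\Psi_i=-F\Psi_i$, the function $F$ is regular at every pole and hence zero. So the derivations commute and we have a map $\hat{\mathcal E}\to\mathcal E$.

At $p_i$, split $\mathfrak g((t))=\mathfrak h_i\oplus\mathfrak m_i$ as follows:

- at a moving pole, into even and odd series;
- at a fixed pole, into series with values in $\ker\operatorname{ad}\Lambda_i$ and in $[\Lambda_i,\mathfrak g]$.

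The second splitting is that of formal diagonalisation. The first is familiar from the linear loop equations of topological recursion. The summands are orthogonal for $\operatorname{Res}\langle\,,\rangle\varpi$, and $[\mathfrak h_i,\mathfrak m_i]\subset\mathfrak m_i$.

Write $\hat f=\Psi_i^{-1}f\Psi_i$. In this frame, at a pole of type $\epsilon$, the operator $\nabla_{-\epsilon}$ only differentiates coefficients. The operator $\nabla_\epsilon$ has the additional term $t^{-1}\partial_t$ or $t^{-1}\operatorname{ad}\Lambda_i$. This gives the following property.

**(P)** *Both operators preserve $\mathfrak h_i$, its regular part, and $\mathfrak m_i$. The operator $\nabla_{-\epsilon}$ does not increase pole orders. On $\mathfrak m_i$, the operator $\nabla_\epsilon$ lowers the order in $t$ by exactly the order of $\tau$, and acts invertibly on the leading coefficient.*

Call a rational $\mathfrak g$-valued function $\varphi$ *admissible* if it vanishes at infinity, has poles only at the $p_i$, and the polar part of $\hat\varphi$ at each $p_i$ lies in $\mathfrak m_i$. Admissible differentials are defined in the same way, with $\mathfrak m_i\varpi$ in place of $\mathfrak m_i$ and at most a simple pole at infinity.

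In either case let $V_i$ consist of the admissible elements with no finite pole other than $p_i$, and with at most the lowest admissible pole order there. This order is two for a differential at a moving pole, and one otherwise. By (P), the spaces
$$\nabla_\epsilon^kV_i,\qquad i\in I_\epsilon,\quad k\ge0,\tag{3}$$
are triangular with respect to pole orders. Their direct sum is therefore the space of all admissible elements.

Put $\xi_i=\delta\Psi_i\Psi_i^{-1}$. For a series $h$, let $X_h$ be the vector field $\delta\Psi_i=\Psi_ih$. Let $H_i$ be $G[[t^2]]$ at a moving pole and $Z_G(\Lambda_i)[[t]]$ at a fixed one.

**Lemma 3.1.** *(a) The map*
$$\eta\mapsto\alpha_\eta=\sum_i\operatorname{Res}_{p_i}\langle\eta,\xi_i\rangle$$
*identifies the differentials having poles at the $p_i$, and at most a simple pole at infinity, with the variations on $\hat{\mathcal E}$. It satisfies $D_\pm\alpha_\eta=\alpha_{\nabla_\pm\eta}$.*

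*(b) It identifies $M$ with the admissible differentials over $K$. Locally $\hat{\mathcal E}=\mathcal E\times\prod H_i$.*

*(c) The operator $R_{\delta U}$ identifies $M^\dagger$ with the admissible functions over $K$.*

**Proof.** (a) The polar parts of $\eta$ at the $p_i$ are arbitrary and determine $\eta$. Varying (2) gives $\nabla_\pm\xi_i=-\delta U_\pm$. The residues of $\langle\eta,\delta U_\pm\rangle$ at the $p_i$ sum to zero, which proves the formula.

(b) By the formulas for $A_i$, the components of $\delta A_i$ correspond to a basis of $V_i$. Hence $\delta D_\epsilon^kA_i$ corresponds to (3). These variations annihilate $X_h$ for regular $h\in\mathfrak h_i$.

Write $\Psi_i=\gamma_ie^{m_i}h_i$, where $h_i\in H_i$ and $m_i\in\mathfrak m_i$ vanishes at $t=0$. Here $\gamma_i$ is a local section over the orbit at a fixed pole, and $\gamma_i=1$ at a moving one. The coordinates of $\mathcal E$ depend only on the $\gamma_i$ and $m_i$. By triangularity, each successive coordinate is affine in the next coefficient of $m_i$, with invertible linear part. So these data are recovered recursively from the coordinates of $\mathcal E$.

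(c) Let $\mathcal D$ act on $\mathfrak g\otimes K(\lambda)$ by $\nabla_\pm$. Off shell $d(\delta U)=\delta F$, so $R_{\delta U}$ sends the generators $\chi_i$ of $M^\dagger$ to bases of the $V_i$. The adjoint equations express $D_{-\epsilon}\chi_i$ through the generators. So the $D_\epsilon^k\chi_i$ span $M^\dagger$, and they map to the basis (3). ∎

Part (a) remains true, with the same proof, if we add wave functions at further leaves and allow $\eta$ arbitrary poles there. At infinity we normalise $\Psi_\infty(0)=1$.

### 3.2 Derivation of the action

Let $\omega\ne0$ be invariant. Let $\Sigma$ consist of infinity, the fixed poles, and all zeros and poles of $\omega$ other than the moving poles. Put $n_z=-\operatorname{ord}_z\omega$, and let $\mu_\pm$ count the moving poles of each type. Then $\sum_{z\in\Sigma}n_z=\mu_++\mu_-+2$. Choose integers with
$$n_z^++n_z^-=n_z,\qquad\sum_{z\in\Sigma}n_z^\pm=\mu_\pm+1.$$

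The fields are series $g_z\in G[[t]]$, for $z\in\Sigma$. Put
$$j_z=dg_z\,g_z^{-1},\qquad Q_z=\sum_\pm g_z\Lambda_{z,\pm}g_z^{-1}\frac{dx^\pm}{t},\qquad J_z=Q_z-j_z.$$
Here $Q_z=0$ unless $z$ is a fixed pole. Each $J_z$ is a flat connection.

In this subsection $U_\pm$ denotes the rational function with poles in $\Sigma$, and at most simple poles at the moving poles of type $\pm$, such that
$$U_\pm-J_{z,\pm}=O(t^{n_z^\pm})\qquad(z\in\Sigma).\tag{4}$$
It exists and is unique, because the homogeneous problem defines a line bundle of degree $-1$ on the sphere.

Let $W(g)$ be the local Wess–Zumino two-form, normalised so that
$$\delta W=\tfrac12\langle\delta g\,g^{-1},[j_+,j_-]\rangle\,dx^+\wedge dx^-$$
up to an exact form.

**Definition 3.2.** *The universal Lagrangian is*
$$L_\omega=\sum_{z\in\Sigma}\operatorname{Res}_z\omega\Big(\tfrac12\langle U\wedge J_z\rangle-\tfrac12\langle Q_z\wedge j_z\rangle+W(g_z)\Big).\tag{5}$$

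It involves only finitely many Taylor coefficients of the $g_z$.

**Proposition 3.3.** *(a) The Euler–Lagrange equations of $L_\omega$ are $F=0$.*

*(b) $L_\omega$ is an effective action of the model. Its symplectic operator is $\varphi\mapsto\omega\varphi$.*

*(c) If $\omega$ vanishes only at the moving poles, we may take all $n_z^\pm\ge0$. The critical points then give exactly the solutions of the model, up to gauge.*

**Proof.** (a) Drop the index $z$, and put $B=U-J$ and $\xi=\delta g\,g^{-1}$. Then $\delta J=-\nabla^J\xi$. Write $\simeq$ for equality after applying $\sum_z\operatorname{Res}_z\omega$.

By (4), $\langle\delta B\wedge B\rangle\simeq0$. Since $\omega$ vanishes at the moving poles, the residue theorem gives $\langle\delta U\wedge U\rangle\simeq0$. Together these yield
$$\delta\,\tfrac12\langle U\wedge J\rangle\simeq\langle B\wedge\delta J\rangle-\tfrac12\langle\delta J\wedge J\rangle.$$

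Up to exact forms, both $\delta\big(W-\frac12\langle Q\wedge j\rangle\big)$ and $\frac12\langle\delta J\wedge J\rangle$ equal $\frac12\langle\xi,[J_+,J_-]\rangle\,dx^+\wedge dx^-$. Hence
$$\delta\big(W-\tfrac12\langle Q\wedge j\rangle\big)=\tfrac12\langle\delta J\wedge J\rangle+d\Theta_z\tag{6}$$
for some $\Theta_z$.

Next, $\langle B\wedge\delta J\rangle=d\langle B,\xi\rangle-\langle\nabla^JB,\xi\rangle$. The form $\nabla^JB$ differs from the curvature of $U$ by $B\wedge B$, and $\omega\,B\wedge B$ is regular. Therefore
$$\delta L_\omega=-\sum_z\operatorname{Res}_z\omega\langle F,\xi_z\rangle\,dx^+\wedge dx^-+d\sum_z\operatorname{Res}_z\omega\big(\langle B,\xi\rangle+\Theta_z\big).$$
So the equations of motion say that $\omega F$ is regular on $\Sigma$. It is regular everywhere else, and the sphere has no holomorphic differentials. They are thus equivalent to $F=0$.

(b) Given a solution of the model, take for $g_z$ its wave functions. Then $B=0$, and (4) returns the original Lax pair.

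Only a finite covering is needed. At an ordinary leaf, (2) closes on $g_z$ modulo $t^N$. At a fixed pole, $D_\pm h_i\,h_i^{-1}$ is a regular series whose coefficients are functions on $\mathcal E$. So the equations close on $h_i$ modulo $t^N$.

Let $\Omega_z$ be the antisymmetrised variation of $\Theta_z$. By (6),
$$d\Omega_z=\langle\delta_1J\wedge\delta_2J\rangle=d\langle\delta_1J,\xi_2\rangle.$$
This holds off shell, so $\Omega_z-\langle\delta_1J,\xi_2\rangle$ is exact (see the Appendix). On the covering $B=0$, and modulo exact forms
$$\Omega=\sum_z\operatorname{Res}_z\langle\omega\,\delta_1U,\xi_{z,2}\rangle=\alpha_{\omega\,\delta_1U}.$$
The moving poles contribute nothing to the last expression, since $\omega\,\delta U$ is regular there. Thus $R_\Omega=\omega R_{\delta U}$, and Lemma 3.1(c) gives the claim.

(c) Now all $n_z\ge0$, so the choice is possible. Then (4) gives $U$ the poles of Definition 2.2. Its value at infinity is flat and can be gauged away. The converse was shown in (b). ∎

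### 3.3 Universality

Fix any finite covering. Let $\hat K\supset K$ be the field of germs on its pullback to $\hat{\mathcal E}$, with coordinates $x^\pm$, $\sigma$ and the coefficients of the $\Psi_i$. All series below have coefficients in $\hat K$. A superscript $\mathfrak m$ denotes projection to $\mathfrak m_i$.

**Lemma 3.4.** *Let $f_1,f_2$ be $\mathfrak g$-valued Laurent series at $p_i$. Let $C:\mathfrak m_i\to\mathfrak m_i$ be $\hat K((\tau))$-linear, with $\hat f_1^{\mathfrak m}=C\hat f_2^{\mathfrak m}$. Suppose that $f_1$, $f_2$ and $C$ together depend on only finitely many coefficients of $\Psi_i$. Then $f_1=\kappa f_2$ for a scalar series $\kappa$. If $f_2\neq0$, then $\kappa$ is determined by $C$.*

**Proof.** For $v\in\mathfrak g$ and large $n$, the derivation $X_{t^nv}$ kills $f_1$, $f_2$ and $C$. It acts on $\hat f_1$ and $\hat f_2$ as $-\operatorname{ad}(t^nv)$. Applying such derivations repeatedly gives
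$$(E\hat f_1)^{\mathfrak m}=C(E\hat f_2)^{\mathfrak m}$$
for every $E$ in the $\hat K((\tau))$-algebra generated by these operators. Since $\mathfrak g$ is simple, Burnside's theorem shows that this algebra is $\operatorname{End}(\mathfrak g)\otimes\hat K((t))$.

If $\hat f_1$ were not a multiple of $\hat f_2$, we could choose $E\hat f_2=0$ and $0\ne E\hat f_1\in\mathfrak m_i$, a contradiction. If $f_2\ne0$, then $E\hat f_2$ is arbitrary. So $(\kappa f)^{\mathfrak m}=Cf^{\mathfrak m}$ for all $f$, which determines $\kappa$. ∎

**Lemma 3.5.** *There is an $N$ such that every $c\in\hat K$ with $D_-c=0$ is independent of the coefficients of the $\Psi_i$ of order at least $N$.*

**Proof.** In the $\hat K$-space of all variations, let $\mathcal W$ be the sum of the finite-dimensional $D_-$-stable subspaces. It contains every such $\delta c$.

Suppose $\alpha_\eta\in\mathcal W$, and choose a pole $p_j$ of type $-$. The differentials $\nabla_-^k\eta$ have bounded pole order there. By (P), $(\hat\eta/\varpi)^{\mathfrak m}=0$. Lemma 3.4 with $f_2=0$ gives $\eta=0$.

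The $\alpha_\eta$ form a subspace of finite codimension, complemented by the $\delta\sigma$. Hence $\mathcal W$ is finite-dimensional, and involves the variations of only finitely many coefficients. ∎

**Proposition 3.6.** *Let $M'\subset M^\dagger$ be a submodule of finite codimension. Every homomorphism $R:M'\to M$ is multiplication by a differential $\omega\in K(\lambda)d\lambda$ with $D_\pm\omega=0$.*

**Proof.** Fix a pole $p_1$ of type $+$. For $\varphi\in M'$ put
$$\rho(\varphi)=\big(\Psi_1^{-1}(R\varphi/\varpi)\Psi_1\big)^{\mathfrak m}\in\mathfrak m_1.$$
This map commutes with $\nabla_\pm$.

*Step 1: passage to polar parts.* Let $M_0$ consist of the admissible functions that are regular at all poles of type $+$. By (3), it is finitely generated over the Noetherian ring $K[D_-]$. So is $M'\cap M_0$. By (P), the elements of $\rho(M'\cap M_0)$ have poles of order at most some $k$.

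Let $T_i$ be $\mathfrak m_i$ modulo regular series, and put $T=\bigoplus_{i\in I_+}T_i$. Let $T'$ be $\mathfrak m_1$ modulo series with poles of order at most $k$. Taking polar parts identifies $\hat K\otimes(M^\dagger/M_0)$ with $T$. Hence $\rho$ induces a linear map $C_0:T^0\to T'$, where $T^0\subset T$ has finite codimension. Its graph $\Gamma$ is spanned by the vectors
$$v(\varphi)=\big(\text{polar parts of }\hat\varphi,\ \rho(\varphi)\big),\qquad\varphi\in M'.$$

*Step 2: linearity in $\tau$.* The derivation $D_-$ acts on $T\oplus T'$ coefficientwise and preserves $\Gamma$. Therefore $\Gamma$ is spanned by vectors whose coordinates are killed by $D_-$. Indeed, $\Gamma$ is spanned by its vectors of minimal support. If one coordinate of such a vector is $1$, its derivative has smaller support and must vanish.

Take $i\in I_+$ and a regular $h\in\mathfrak h_i$ with constant coefficients. Let $\operatorname{ad}h$ act on $T_i$, also on $T'$ when $i=1$, and as zero on the other summands. Since $X_h$ kills $K$, the operator $X_h+\operatorname{ad}h$ kills each $v(\varphi)$. So it preserves $\Gamma$.

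If $h=O(t^N)$, Lemma 3.5 shows that $X_h$ kills the spanning vectors just found. Hence $\operatorname{ad}h$ itself preserves $\Gamma$.

For all large $n$, multiplication by $\tau^n$ on $\mathfrak m_i$ is a polynomial without constant term in these operators:

- At a moving pole, use $\sum_\nu\operatorname{ad}(\tau^me_\nu)\operatorname{ad}(\tau^{m'}e^\nu)=\tau^{m+m'}$, for dual bases of $\mathfrak g$.
- At a fixed pole, use the operators $\operatorname{ad}(t^m\Lambda_i)$ and the invertibility of $\operatorname{ad}\Lambda_i$ on $[\Lambda_i,\mathfrak g]$.

Denote the resulting operator on $T\oplus T'$ by $\tau_i^n$. It preserves $\Gamma$ and is locally nilpotent, and each of its powers maps $T$ onto $T_i$. It is nilpotent on the finite-dimensional space $T/T^0$, so $T_i\subset T^0$. Thus $T^0=T$.

For $i\neq1$, the operator $\tau_i^n$ is surjective on $T_i$ and zero on $T'$. So $C_0$ vanishes on $T_i$. On $T_1$, the map $C_0$ commutes with all large powers of $\tau$. Since these are surjective, it commutes with $\tau$.

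Both $T_1$ and $T'$ are finite sums of copies of $\hat K((\tau))/\hat K[[\tau]]$. Hence $C_0$ is induced by a $\hat K((\tau))$-linear map $C:\mathfrak m_1\to\mathfrak m_1$. Its coefficients are killed by $D_-$, because $C_0$ commutes with $D_-$. By construction,
$$\Delta(\varphi)=\rho(\varphi)-C\hat\varphi^{\mathfrak m}$$
has a pole of order at most $k$, for every $\varphi\in M'$.

*Step 3: the remainder vanishes.* The commutator $C'=[\nabla_+,C]$ is $\hat K((\tau))$-linear, and
$$C'\hat\varphi^{\mathfrak m}=\Delta(\nabla_+\varphi)-\nabla_+\Delta(\varphi).$$
The right side has bounded pole order, while the polar parts of the $\hat\varphi^{\mathfrak m}$ span $T_1$. So the image of $C'$ has bounded pole order, which forces $C'=0$.

It follows that $\nabla_+^n\Delta(\varphi)=\Delta(\nabla_+^n\varphi)$ has bounded pole order for all $n$. By (P), $\Delta(\varphi)=0$.

*Step 4: rationality.* By Lemma 3.5, we may apply Lemma 3.4 to $f_1=R\varphi/\varpi$ and $f_2=\varphi$. It gives $R\varphi=\omega\varphi$, where $\omega=\kappa\varpi$ is independent of $\varphi$. As a ratio of components of $R\varphi$ and $\varphi$, this differential is rational over $K$. Since $R$ commutes with $\nabla_\pm$, we have $D_\pm\omega=0$. ∎

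**Theorem 3.7.** *Consider any model of Definition 2.2.*

*(a) For every action there is a unique $\omega\in K(\lambda)d\lambda$ with $D_\pm\omega=0$ such that the symplectic operator is $\varphi\mapsto\omega\varphi$ on a submodule of finite codimension in $M^\dagger$. The action is effective if and only if $\omega\ne0$.*

*(b) Along every solution on which it is defined and nonzero, $\omega$ is an invariant differential of the background. The operator in (a) is then that of $L_\omega$.*

*(c) The model has an effective action if and only if its background has a nonzero invariant differential.*

**Proof.** By Lemma 2.3(b), $M'=R_\Omega^{-1}(M)$ has finite codimension in $M^\dagger$. Proposition 3.6 gives $\omega$. Multiplication by a nonzero $\omega$ is injective, which gives uniqueness and the criterion for effectiveness. This proves (a).

On a solution, $D_\pm\omega=0$ becomes Definition 2.1. Proposition 3.3(b) then gives (b).

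For (c), sufficiency is Proposition 3.3. For necessity, note that $\omega$ depends on finitely many coordinates. Choose values of these at which it is defined and nonzero. A holomorphic solution with these values exists: solve the Goursat problem for the $A_i$, and then the compatible equations for $\sigma$. Now apply (b). ∎

**Remark 3.8.** On a covering, $\omega$ may depend on constants of integration. If no variables $\sigma$ are added, then $\mathcal W=0$ in Lemma 3.5. In that case $C$, and hence $\omega$, is independent of the fields.

## 4 Applications

### 4.1 Two WZWN actions and their interaction

Suppose that $\Sigma=\Sigma_+\sqcup\Sigma_-$, with $n_z^\mp=0$ on $\Sigma_\pm$, and that each fixed pole lies in the set of its own type. On $\Sigma_\pm$, condition (4) lets us replace $\langle U\wedge J\rangle$ by $\pm(\langle J_+,J_-\rangle-\langle U_+,U_-\rangle)$ under the residue. By the residue theorem, the density of (5) becomes
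$$\sum_\pm\sum_{z\in\Sigma_\pm}\operatorname{Res}_z\omega\Big(\pm\tfrac12\langle j_+,j_-\rangle+W\mp\frac{\langle\Lambda_{z,\pm},g_z^{-1}\partial_\mp g_z\rangle}{t}\Big)-\sum_{z\in\Sigma_+}\operatorname{Res}_z\omega\langle U_+,U_-\rangle.$$
Here $U_\pm$ depends only on the fields at $\Sigma_\pm$. This is the form proposed in [2]: two WZWN actions with orbit terms, and a Polyakov–Wiegmann interaction.

### 4.2 Fixed poles

If $u_\pm=0$, every rational differential with constant coefficients is invariant. Take $\omega=d\lambda$, $n_\infty^\pm=1$, all other $n_z^\pm=0$, and the gauge $g_\infty(0)=1$. Then (5) is the Lagrangian of [1],
$$-\sum_{i\in I_+}\langle\Lambda_i,g_i^{-1}\partial_-g_i\rangle+\sum_{j\in I_-}\langle\Lambda_j,g_j^{-1}\partial_+g_j\rangle-\sum_{i\in I_+,\,j\in I_-}\frac{\langle A_i,A_j\rangle}{p_i-p_j}.$$
By Theorem 3.7, the symplectic operator of any other action of this system differs from that of [1], on a submodule of finite codimension, by a rational function of $\lambda$.

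### 4.3 A Lax equation without an action

Pull the Riccati equation $ds=(\lambda-s^2)\,d\lambda$ back to the lines $s=a\lambda+b$. This gives the integrable Pfaffian equation
$$d\lambda=\frac{\lambda\,da+db}{P},\qquad P=\lambda-(a\lambda+b)^2-a.\tag{7}$$

Where $a\ne0$ and $4ab+4a^3\ne1$, the polynomial $P$ has two simple roots $p_1,p_2$. The residues of (7) are independent one-forms on the $(a,b)$-plane. Locally they can be written as $c_1dx^+$ and $c_2dx^-$. So (7) is a background with one moving pole of each type.

At order $\lambda^{-1}$, equation (1) says that $A_1dx^++A_2dx^-=d\Phi$. Evaluating $U$ on two vector fields tangent to (7) gives the Lax pair
$$\partial_a-\lambda\partial_b-\Phi_b,\qquad\partial_\lambda+P\partial_b+(1-2ab-a^2\lambda)\Phi_b-a^2\Phi_a.$$
In its commutator the terms in $\lambda$ and $\lambda^2$ cancel. What remains is
$$a^2\Phi_{aa}+(2ab-1)\Phi_{ab}+(b^2+a)\Phi_{bb}+2a\Phi_a+2b\Phi_b+a^2[\Phi_a,\Phi_b]=0.\tag{8}$$

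**Proposition 4.1.** *For every simple $\mathfrak g$, equation (8) has no effective action on any open set. In particular, it is not Bäcklund equivalent to any Euler–Lagrange system.*

**Proof.** Equation (8) is a finite covering of the model. By Theorem 3.7 and Lemma 2.5, it suffices to show that (7) has no nonzero invariant differential.

Suppose $f\,d\lambda$ is one. Invariance means that the form
$$f\Big(d\lambda-\frac{\lambda\,da+db}{P}\Big)=h\,\big(ds-(\lambda-s^2)\,d\lambda\big),\qquad h=-f/P,$$
is closed. In the coordinates $(a,\lambda,s)$, this says that $h$ is independent of $a$ and that
$$h_\lambda+(\lambda-s^2)h_s=2sh.\tag{9}$$

Work near a point where $h(\lambda,s)$ is holomorphic. The function $h$ is rational along each line of an open family. For two nearby slopes $a_1,a_2$, it is therefore rational separately in $s-a_1\lambda$ and $s-a_2\lambda$. A holomorphic function on a bidisc that is rational in each variable separately is rational [12, Chapter IX]. So $h\in\mathbb C(\lambda,s)$.

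By (9), $h$ is not constant, and each irreducible curve of its zeros or poles is invariant under $\partial_\lambda+(\lambda-s^2)\partial_s$. Such a curve is not vertical, so it gives an algebraic solution of $s'+s^2=\lambda$.

Every solution is $\psi'/\psi$ with $\psi''=\lambda\psi$, and is thus single-valued. An algebraic solution would therefore be rational. But for rational $s$, the function $s'+s^2$ is either bounded at infinity or grows like an even power of $\lambda$. This is a contradiction. ∎

The example is a Lax equation of the type introduced in [9]. It shows that no local action, universal or otherwise, can describe all such equations effectively with finitely many fields.

## 5 Appendix

We prove Lemma 2.3. The argument is standard in the theory of $\mathcal D$-modules and conservation laws; compare [11].

For any module $N$, filter the de Rham complex of $\mathcal D\otimes_KN$ by the order of operators. The associated graded complex is a Koszul complex. So the cohomology is concentrated in degree two, where integration by parts identifies it with $N$. In particular, a closed one-form that is linear in free variations is exact, as used in Proposition 3.3.

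Choose a free resolution $\cdots\to\mathcal D^{r_2}\to\mathcal D^{r_1}\to\mathcal D^{r_0}\to P$, whose first differential is $\ell$. The first de Rham cohomology of $P\otimes N$ is then the homology of
$$N^{r_2}\to N^{r_1}\to N^{r_0},$$
with the adjoint operators as maps. The class of $\theta$ corresponds to the vector $(\chi_k)$.

A cycle in $N^{r_1}$ is a homomorphism $\operatorname{coker}\ell^*\to N$. The module $P^\dagger$ is the kernel of $\operatorname{coker}\ell^*\to\mathcal D^{r_2}$. Boundaries factor through that map and so vanish on $P^\dagger$. Restriction therefore defines $R_\theta$. Naturality follows by comparing resolutions, and (a) is proved.

For a finite-dimensional module $Q$, the Spencer resolution computes $\operatorname{Ext}^\bullet(Q,\mathcal D)$ as the de Rham cohomology of $\mathcal D\otimes Q^*$. It vanishes except in degree two, where it is finite-dimensional. The long exact sequence for $Q=P'/P$ gives (b). ∎
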